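\documentclass[letterpaper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{condition}[teo]{Condition}
\newtheorem{question}[teo]{Question}
\newtheorem{example}[teo]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Ftors}{\mathcal{F}}
\newcommand{\Ttors}{\mathcal{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\let\Re\relax
\let\Im\relax
\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Re}{Re}
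\DeclareMathOperator{\Stab}{Stab}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title[Limits of stability conditions along contractions]{Limits of stability conditions along contractions of curves: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Vilches on stability conditions attached to a birational morphism of surfaces $S\to T$ that contracts ADE configurations and chains of rational curves. We show that the Arcara--Bertram stability conditions satisfy the support property with a fixed constant as the polarization tends, along a ray, to the pullback of an ample class. Bridgeland's deformation theorem then provides the limit.

The argument gives the support property for all the configurations in the theorem and for every general twist $\beta$. For $\beta$ in an explicit open set, it applies to arbitrary rational singularities.
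\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Every smooth complex projective surface $S$ carries a family of stability conditions indexed by its complexified ample cone. It was found by Bridgeland \cite{Bri08} for K3 surfaces and by Arcara and Bertram \cite{AB13} in general.

\begin{teo}[\cite{AB13}; see {\cite[Theorem 6.10]{MS17}}] \label{teo:AB}
For $\beta\in\NS(S)_\R$ and $\omega\in\Amp(S)_\R$, the function
\[ Z_{\beta,\omega}=-\ch_2^\beta+\frac{\omega^2}{2}\ch_0+\,i\,\omega.\ch_1^\beta \]
and the heart $\A_{\beta,\omega}$ of Subsection \ref{subsec:AB} form a stability condition $\sigma_{\beta,\omega}\in\Stab(S)$, which depends continuously on $(\beta,\omega)$.
\end{teo}

The formula for $Z_{\beta,\omega}$ makes sense on the boundary of the ample cone, so one can ask whether the family extends there.

\begin{question}
Let $f\colon S\to T$ be a birational morphism and let $\eta$ be an ample class on $T$. For which $\beta$ does $\sigma_{\beta,\omega}$ converge in $\Stab(S)$ as $\omega\to f^\ast\eta$?
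\end{question}

On a K3 surface the answer is part of \cite{Bri08}. Toda treated the contraction of a $(-1)$-curve \cite{Tod13} and compositions of such contractions \cite{Tod14}, and Tramel and Xia treated a single rational $(-n)$-curve \cite{TX22}. Chou \cite{Cho24} constructed such stability conditions, with the support property and for suitable $\beta$, on the minimal resolution of one ADE point. The related degenerations in which some exceptional sheaves become massless are studied on K3 surfaces in \cite{RV26,Cho26}.

The closest work to ours is that of Vilches \cite{Vil25}, who allows any number of ADE configurations and chains of rational curves. We prove his main theorem in the following stronger form.

\begin{teo}[cf. {\cite[Theorem 1.3]{Vil25}}] \label{teo:main}
Let $f\colon S\to T$ be a birational morphism of projective surfaces, with $S$ smooth and $T$ normal. Suppose that every connected component of $\Exc(f)$ is of one of two kinds.
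\begin{itemize}
\item (ADE) It is the configuration of $(-2)$-curves resolving an ADE point. Its \emph{roots} are the effective divisors $\Gamma$ supported on it with $\Gamma^2=-2$.
\item (Chain) It is a chain of smooth rational curves $C_1,\dots,C_n$ with $C_i^2+k_i\le 0$, where $k_i$ is the number of neighbors of $C_i$. Its \emph{roots} are the divisors $C_p+C_{p+1}+\dots+C_q$ with $p\le q$.
\end{itemize}
Suppose that $\beta\in\NS(S)_\R$ is general, in the sense that
\begin{equation} \label{eq:general}
\left(\beta-\tfrac12K_S\right).\Gamma\notin\Z\qquad\text{for every root }\Gamma.
\end{equation}
Then for each $\eta\in\Amp(T)_\R$ there is a stability condition $\overline\sigma_{\beta,f^\ast\eta}$ with central charge $Z_{\beta,f^\ast\eta}$. It has the support property, and it is the limit in $\Stab(S)$ of $\sigma_{\beta,\omega}$ as the ample class $\omega$ tends to $f^\ast\eta$.
\end{teo}

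In \cite{Vil25} the inequality for chains is strict and the construction is for rational classes. The support property and the convergence are obtained there when all components are chains (type $A_n$ included) and $\beta$ lies in a smaller open set.

There are finitely many roots, so \eqref{eq:general} removes a locally finite union of hyperplanes. On a chain, adjunction turns it into $\sum_{i=p}^q(\beta.C_i+C_i^2/2)\notin\Z$, which is the generality condition of Vilches. In types $D$ and $E$, the explicit list in \cite[Condition 4.1]{Vil25} contains only the roots that are fundamental cycles of subconfigurations. Example \ref{ex:D4} shows that this list has to be enlarged.

The proof in \cite{Vil25} takes place at the boundary point. It constructs a heart there, describes it as a tilt of coherent sheaves, and proves a weak support property. Following \cite{Tod13}, it then crosses walls up to the large volume limit, sorts the limiting objects into five types, and checks a carefully chosen quadratic form on them.

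We need none of these steps, because we stay inside the ample cone. By the deformation theorem, it is enough to bound $\ch(E)$ by a fixed multiple of $\abs{Z_{\beta,\omega}(E)}$ for semistable $E$, as $\omega$ approaches $f^\ast\eta$ along a ray. Bogomolov's inequality and a summation by parts control everything except the class $D$ of the torsion in $H^0(E)$. To control $D$, we write an ample class as $H=af^\ast\eta-Y$ with $Y$ effective and exceptional, and restrict $E$ to $Y$. This gives
\[ H.D\le(1-\delta)\,H.D+O(\abs{Z_{\beta,\omega}(E)}), \]
where $\delta>0$ is a lower bound for the absolute values of the slopes of stable sheaves on $\Exc(f)$. The hypotheses on $\Exc(f)$ and $\beta$ serve only to produce $\delta$.

Several ingredients have precedents. Reaching the boundary by a support estimate and deformation is the method of \cite[\S 8]{Bri08} for K3 surfaces. Applying Bogomolov's inequality to the slope filtrations of the cohomology sheaves is standard; see \cite{LQ14}, \cite{LS24} and \cite[Lemma 3.3]{Vil25}. Section \ref{sec:sheaves} shortens the arguments of \cite[\S 4]{Vil25}. The simplification comes mainly from the two estimates in Lemma \ref{lemma:tf} and Proposition \ref{prop:uniform}, which replace the boundary heart and the wall-crossing.

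The same estimates give a result for every rational singularity.

\begin{teo} \label{teo:rational}
Let $f\colon S\to T$ be a projective resolution of a normal projective surface with rational singularities. Suppose that $\gamma=\beta-K_S/2$ satisfies $\gamma.C>0$ for every exceptional curve $C$, and $\gamma.X<1$ for the fundamental cycle $X$ of every connected component of $\Exc(f)$. Then the conclusion of Theorem \ref{teo:main} holds.
\end{teo}

\subsection{Structure of the paper}

Section \ref{sec:prelim} states the known results we use and reduces convergence to a uniform support property. Section \ref{sec:tf} bounds the torsion-free cohomology of a semistable object. The proof of Theorem \ref{teo:main} is completed in Sections \ref{sec:sheaves} and \ref{sec:support}. Section \ref{sec:complements}, which is not needed for it, contains the proof of Theorem \ref{teo:rational} and Example \ref{ex:D4}.

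\subsection{Conventions}

The ground field is $\CC$. We put $\ch^\beta=\ch\cdot e^{-\beta}$ and, once $\beta$ is fixed, abbreviate
\[ r=\ch_0,\qquad c=\ch_1^\beta,\qquad d=\ch_2^\beta. \]
For a torsion sheaf $F$ we regard $c(F)$ as an effective divisor, whose coefficients are the lengths of $F$ at the generic points of curves. Riemann--Roch then reads
\begin{equation} \label{eq:RR}
d(F)=\chi(F)-\left(\beta-\tfrac12K_S\right).c(F).
\end{equation}
The cohomology sheaves of a complex $E$ are written $H^i(E)$, and HN stands for Harder--Narasimhan. In a chain, consecutive curves meet transversally in one point and the others are disjoint.

\section{Preliminaries on stability conditions} \label{sec:prelim}

\subsection{Support constants and limits}

Let $\Lambda$ be the lattice of numerical Chern characters on $S$, and fix a Euclidean norm on $\Lambda_\R$. A \emph{pre-stability condition} consists of the heart $\A$ of a bounded t-structure on $\mathrm D^b(S)$ and a homomorphism $Z\colon\Lambda\to\CC$ that is a stability function on $\A$ with the HN property \cite{Bri07}. We call $M>0$ a \emph{support constant} if
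\[ \norm{\ch(E)}\le M\abs{Z(E)}\qquad\text{for all semistable }E\in\A. \]
The \emph{support property} is the existence of such an $M$. The pre-stability conditions that have it form the Hausdorff space $\Stab(S)$.

\begin{teo}[\cite{Bri07}, {\cite[Proposition A.5]{BMS16}}, {\cite[Theorem 1.2]{Bay19}}] \label{teo:deform}
The central charge map $\Stab(S)\to\Hom(\Lambda,\CC)$ is a local homeomorphism. If $\sigma$ has central charge $Z$ and support constant $M$, then this map has a continuous section through $\sigma$ over the ball $\{W:\norm{W-Z}<1/M\}$, taken in the operator norm.
\end{teo}

The last two references give a covering of the connected set of charges around $Z$ whose kernel is negative definite for a given support form $Q$. Our statement is the case $Q=M^2\abs{Z(\cdot)}^2-\norm{\cdot}^2$, which is negative definite on $\ker W$ for every $W$ in the ball.

\begin{lemma} \label{lemma:limit}
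Suppose that ample classes $\omega_n$ converge to $\lambda$, and that the $\sigma_{\beta,\omega_n}$ have a common support constant $M$. Then $\sigma_{\beta,\omega}$ converges in $\Stab(S)$ as the ample class $\omega$ tends to $\lambda$, and the limit has central charge $Z_{\beta,\lambda}$.
\end{lemma}

\begin{proof}
Let $U\subset\NS(S)_\R$ be a convex open neighborhood of $\lambda$ on which $\norm{Z_{\beta,\omega}-Z_{\beta,\lambda}}<1/(2M)$, and choose $\omega_n\in U$. Theorem \ref{teo:deform}, applied at $\sigma_{\beta,\omega_n}$, gives a continuous map $\tau\colon U\to\Stab(S)$ that lifts $\omega\mapsto Z_{\beta,\omega}$ and satisfies $\tau(\omega_n)=\sigma_{\beta,\omega_n}$. On the convex set $U\cap\Amp(S)_\R$, the continuous lifts $\tau(\omega)$ and $\sigma_{\beta,\omega}$ agree at one point, hence everywhere. The limit is $\tau(\lambda)$.
\end{proof}

\subsection{The Arcara--Bertram heart} \label{subsec:AB}

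Let $\omega$ be ample. The slope of a nonzero torsion-free sheaf $G$ is $\mu(G)=\omega.c(G)/r(G)$. If $G$ is $\mu$-semistable, it satisfies Bogomolov's inequality
\begin{equation} \label{eq:bog}
2r(G)d(G)\le c(G)^2;
\end{equation}
see \cite[Theorem 5.1]{GKP16} for real $\omega$.

Let $\Ttors$ consist of the sheaves whose torsion-free quotient has only positive HN slopes, and let $\Ftors$ consist of the torsion-free sheaves whose HN slopes are all $\le0$. The heart $\A=\A_{\beta,\omega}$ consists of the complexes $E$ with $H^0(E)\in\Ttors$, $H^{-1}(E)\in\Ftors$ and no other cohomology. In it, $H^{-1}(E)[1]$ is a subobject of $E$ with quotient $H^0(E)$. A short exact sequence of sheaves in $\Ttors$ is exact in $\A$, and so is the shift of one in $\Ftors$.

By the Hodge index theorem, any class $\omega$ with $\omega^2>0$ defines a norm on $\NS(S)_\R$ by
\[ \norm{x}_\omega^2=\frac{2(\omega.x)^2}{\omega^2}-x^2. \]

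\section{Cohomology sheaves of semistable objects} \label{sec:tf}

Fix $\beta$ and an ample $\omega$, and write $Z=Z_{\beta,\omega}$ and $V=\omega^2$. Let $E\in\A$ be semistable, and put $z=\abs{Z(E)}$. Let $D$ be the divisor of the torsion subsheaf of $H^0(E)$, let $G^+$ be the quotient of $H^0(E)$ by that subsheaf, and let $G^-=H^{-1}(E)$. Then
\begin{equation} \label{eq:pieces}
r(E)=r(G^+)-r(G^-),\qquad c(E)=D+c(G^+)-c(G^-).
\end{equation}
Thus $\Im Z(E)$ is the sum of the three nonnegative numbers $\omega.D$, $\omega.c(G^+)$ and $-\omega.c(G^-)$.

When $\Im Z(E)>0$, we set
\[ \nu=-\frac{\Re Z(E)}{\Im Z(E)},\qquad \ell=-\Re Z-\nu\Im Z=d-\frac V2\,r-\nu\,\omega.c. \]
The additive function $\ell$ vanishes on $E$. By semistability, it is $\le0$ on subobjects of $E$ and $\ge0$ on quotients.

\begin{lemma} \label{lemma:tf}
Let $G$ be $G^+$ or $G^-$.
\begin{enumerate}
\item We have $r(G)\le 3z/V$ and $\norm{c(G)}_\omega\le 3z/\sqrt V$.
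\item If $\Im Z(E)>0$, every HN slope $\mu$ of $G$ satisfies $V\le 2\mu^2/V+2\abs{\nu\mu}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume $G\ne0$. Let $G_1,\dots,G_m$ be its HN factors, with ranks $r_j$ and slopes $\mu_j$, numbered so that $\abs{\mu_1}<\dots<\abs{\mu_m}$. Put
\[ b_j=\sqrt{V+\norm{c(G_j)/r_j}_\omega^2},\qquad s=\sum_j r_jb_j. \]
Both $\sqrt V\,r(G)$ and $\norm{c(G)}_\omega$ are at most $s$, so (1) will follow from $\sqrt V s\le3z$. In this notation \eqref{eq:bog} becomes
\begin{equation} \label{eq:bog2}
2d(G_j)-Vr_j\le r_j\left(2\mu_j^2/V-b_j^2\right).
\end{equation}

If $\Im Z(E)=0$, then $H^0(E)$ has finite length and $G=G^-=G_1$ has slope zero. By \eqref{eq:bog2} we get $2z=-2\Re Z(E)\ge Vr_1-2d(G_1)\ge r_1b_1^2\ge\sqrt Vs$.

Now let $y=\Im Z(E)>0$. For each $k$, the factors $G_1,\dots,G_k$ make up either a quotient of $G^+$, which is a quotient of $E$ in $\A$, or a subsheaf of $G^-$, whose shift is a subobject of $E$ in $\A$. In both cases $\ell(G_1)+\dots+\ell(G_k)\ge0$. By \eqref{eq:bog2}, the numbers
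\[ a_j=r_j\left(2\mu_j^2/V+2\abs{\nu\mu_j}-b_j^2\right)\ge2\ell(G_j) \]
therefore have nonnegative partial sums. The inequality $a_1\ge0$ proves (2), and in particular $\mu_1\ne0$.

The weights $1/\abs{\mu_j}$ are positive and decreasing, so summation by parts gives $\sum_j a_j/\abs{\mu_j}\ge0$. We also have $\sum_j r_j\abs{\mu_j}=\abs{\omega.c(G)}\le y$. By Cauchy--Schwarz,
\[ s^2\le\Big(\sum_j r_j\abs{\mu_j}\Big)\Big(\sum_j\frac{r_jb_j^2}{\abs{\mu_j}}\Big)\le y\Big(\frac{2y}V+2\abs\nu r(G)\Big)\le\frac{2z^2}V+\frac{2zs}{\sqrt V}, \]
since $y$ and $\abs\nu y$ are at most $z$. Hence $\sqrt Vs\le(1+\sqrt3)z\le3z$.
\end{proof}

\section{Proof of Theorem \ref*{teo:main}: Contracted sheaves} \label{sec:sheaves}

Let $f\colon S\to T$ be any birational morphism onto a normal projective surface, let $\eta$ be ample on $T$, and put $\lambda=f^\ast\eta$. The intersection form on the exceptional curves is negative definite \cite{Mum61}, so there is an effective exceptional divisor $Y$ that has negative degree on each of them. Then $-Y$ is $f$-ample, and we fix $a>0$ so large that
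\[ H=a\lambda-Y \]
is ample.

Call a sheaf $F$ \emph{contracted} if its support lies in $\Exc(f)$. In that case $\lambda.c(F)=0$, and $H.c(F)=-Y.c(F)$ is a nonnegative integer. We give nonzero contracted sheaves the slope
\[ \rho(F)=\frac{d(F)}{H.c(F)}, \]
with $\rho=+\infty$ in dimension zero. Such a sheaf is \emph{stable} if its nonzero proper subsheaves have smaller slope. As usual, HN and Jordan--H\"older filtrations exist, and stable sheaves are pure and simple. In particular they have connected support.

\begin{condition} \label{cond:gap}
There is $\delta>0$ such that $\abs{\rho(F)}\ge\delta$ for every stable contracted sheaf $F$. Equivalently, no contracted sheaf has an HN slope in $(-\delta,\delta)$.
\end{condition}

\begin{prop} \label{prop:roots}
Under the hypotheses of Theorem \ref{teo:main}, the divisor $c(F)$ of every stable one-dimensional contracted sheaf $F$ is a root. Consequently, Condition \ref{cond:gap} holds.
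\end{prop}

The second assertion follows from the first. By \eqref{eq:RR} and \eqref{eq:general}, we can take for $\delta$ the minimum of $\operatorname{dist}((\beta-K_S/2).\Gamma,\Z)/(H.\Gamma)$ over the finitely many roots $\Gamma$. We prove the first assertion for each kind of component in turn.

\subsection{The ADE case} \label{subsec:ADE}

The canonical bundle is trivial near an ADE configuration, so $F\otimes K_S\cong F$. As $F$ is simple, Serre duality gives $\Ext^2(F,F)\cong\CC$. By Riemann--Roch,
\[ -c(F)^2=\chi(F,F)=2-\dim\Ext^1(F,F)\le2. \]
The lattice spanned by the configuration is even and negative definite, so $c(F)^2=-2$. Note that we used only that $F$ is simple and that $F\otimes K_S\cong F$.

\subsection{The chain case}

We begin with the scheme-theoretic support, cf. \cite[Proposition 4.6]{Vil25}.

\begin{lemma} \label{lemma:cycle}
Let $X$ be an effective divisor whose support is a connected component of $\Exc(f)$, and which has degree $\le0$ on each of its curves. Then every stable one-dimensional sheaf $F$ supported on this component is an $\OO_X$-module.
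\end{lemma}

\begin{proof}
Let $I$ be the image of the natural map $F(-X)\to F$. By Nakayama's lemma, $I\ne F$. If $I\ne0$, then $I(X)$ is a quotient of $F$, so stability gives $\rho(I)<\rho(F)\le\rho(I(X))$. This contradicts $d(I(X))=d(I)+X.c(I)\le d(I)$.
\end{proof}

For a chain, $C=C_1+\dots+C_n$ satisfies $C.C_i=C_i^2+k_i\le0$. Hence $F$ is a simple sheaf on the reduced curve $C$.

Up to isomorphism, this curve depends only on $n$. It therefore embeds as a chain of $(-2)$-curves in another smooth projective surface $S'$. For instance, blow up $\mathbb P^2$ a total of $n+1$ times, each time after the first at a general point of the newest exceptional curve. The bundle $K_{S'}|_C$ has degree zero on every component, so it is trivial. Thus Subsection \ref{subsec:ADE} applies to $F$ viewed on $S'$, and shows that the ranks of $F$ on $C_1,\dots,C_n$ are the coefficients of a positive root of $A_n$. This means $c(F)=C_p+\dots+C_q$, which proves Proposition \ref{prop:roots}. \qed

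\section{Proof of Theorem \ref*{teo:main}: Uniform support property} \label{sec:support}

We keep the classes $\lambda$, $Y$ and $H$ of Section \ref{sec:sheaves}, with $f$ arbitrary.

\subsection{The estimate}

\begin{prop} \label{prop:uniform}
If Condition \ref{cond:gap} holds, then the stability conditions $\sigma_{\beta,\lambda+tH}$ have a common support constant for all sufficiently small $t>0$.
\end{prop}

\begin{proof}
Decrease $\delta$ so that $\delta\le1$ and $4\delta\,H.Y\le\lambda^2$. Let $0<t\le\delta$ and $\omega=\lambda+tH$, so that $V=\omega^2\ge\lambda^2>0$. Let $E\in\A_{\beta,\omega}$ be semistable, and use the notation of Section \ref{sec:tf}. We write $O(z)$ for a number or class whose size is at most a constant times $z$, the constant being independent of $t$ and $E$. We must show that $r(E)$, $c(E)$ and $d(E)$ are $O(z)$.

\smallskip
\emph{Step 1: Reduction to a bound on $H.D$.}
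The norms $\norm\cdot_\omega$ are uniformly equivalent for $t\in[0,\delta]$. So Lemma \ref{lemma:tf}(1) says that $r(G^\pm)$ and $c(G^\pm)$ are $O(z)$. By \eqref{eq:pieces},
\[ r(E)=O(z),\qquad c(E)=D+O(z),\qquad d(E)=\tfrac V2r(E)-\Re Z(E)=O(z). \]
The norm of an effective divisor is bounded by a fixed multiple of its $H$-degree \cite[Theorem 1.4.29]{Laz04}. It therefore suffices to prove $H.D=O(z)$.

Both terms on the left of
\[ \lambda.D+t\,H.D=\omega.D\le\Im Z(E)\le z \]
are nonnegative. Hence $\lambda.D=O(z)$, and if $\Im Z(E)\le tz/\delta$ we get $H.D\le z/\delta$ and are done. From now on we assume $\Im Z(E)>tz/\delta$, which gives
\[ t\abs\nu<\delta. \]

\emph{Step 2: The twists $E(Y)$ and $E(-Y)$ lie in $\A$.}
These twists change slopes by $\pm\omega.Y=\pm t\,H.Y$. So it suffices to show that every HN slope $\mu$ of $G^+$ or $G^-$ has $\abs\mu>t\,H.Y$. Otherwise $\abs\mu$ and $\abs{\nu\mu}$ are both at most $\delta\,H.Y\le V/4$, and Lemma \ref{lemma:tf}(2) gives the contradiction $V\le V/8+V/2$.

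\smallskip
\emph{Step 3: Restriction to $Y$.}
Let $E_Y=E\otimes^L\OO_Y$ be the cone of $E(-Y)\to E$. Its cohomology sheaves are contracted, so they lie in $\A$. They are therefore also its cohomology objects with respect to $\A$. Put
\[ P=H^0(E_Y)=H^0(E)\otimes\OO_Y,\qquad N=H^{-1}(E_Y)(Y). \]
By Step 2, the triangle defining $E_Y$ and its twist by $Y$ give exact sequences in $\A$:
\begin{gather}
0\to N(-Y)\to E(-Y)\to E\to P\to0, \label{eq:four}\\
0\to N\to E\to E(Y)\to P(Y)\to0. \notag
\end{gather}
Thus subsheaves of $N$ are subobjects of $E$, and quotient sheaves of $P$ are quotients of $E$.

On contracted sheaves we have $\ell=d-t\nu\,H.c$. It follows that the HN slopes of $N$ are at most $t\nu<\delta$, and those of $P$ are at least $t\nu>-\delta$. By Condition \ref{cond:gap}, the former are at most $-\delta$ and the latter are at least $\delta$. In particular,
\begin{equation} \label{eq:signs}
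d(N)\le-\delta\,H.c(N),\qquad d(P)\ge0.
\end{equation}

\emph{Step 4: Comparison of Chern characters.}
Applying $\ch^\beta$ to \eqref{eq:four} gives
\begin{align}
r(E)\,Y&=c(P)-c(N), \label{eq:c1}\\
Y.c(E)-\tfrac12r(E)\,Y^2&=d(P)-d(N)+Y.c(N). \label{eq:c2}
\end{align}
Recall that $-Y.c(N)=H.c(N)$. Step 1, \eqref{eq:c2} and \eqref{eq:signs} now yield
\[ H.D=a\lambda.D-Y.D=-Y.c(E)+O(z)\le(1-\delta)\,H.c(N)+O(z). \]
The sheaf $P$ is an extension of $G^+\otimes\OO_Y$ by a quotient of the torsion subsheaf of $H^0(E)$. Hence $c(P)\le D+r(G^+)Y$ as divisors, and \eqref{eq:c1} gives $H.c(N)\le H.D+O(z)$. Altogether,
\[ H.D\le(1-\delta)\,H.D+O(z), \]
so $H.D=O(z)$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{teo:main}]
Condition \ref{cond:gap} holds by Proposition \ref{prop:roots}. By Proposition \ref{prop:uniform}, Lemma \ref{lemma:limit} applies to the classes $\omega_n=f^\ast\eta+H/n$ for large $n$. It produces the limit $\overline\sigma_{\beta,f^\ast\eta}$, with central charge $Z_{\beta,f^\ast\eta}$. Being a point of $\Stab(S)$, this limit is a pre-stability condition with the support property.
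\end{proof}

\section{Complements} \label{sec:complements}

\subsection{Proof of Theorem \ref*{teo:rational}}

The inequalities on $\gamma$ define a nonempty open set, since the exceptional curves are numerically independent. They say that $d$ is positive on $\OO_X$ and on $\OO_C(-1)[1]$, objects familiar from the theory of perverse coherent sheaves \cite{VdB04}.

As in Section \ref{sec:support}, it suffices to check Condition \ref{cond:gap}. Let $F$ be a stable one-dimensional contracted sheaf. The fundamental cycle $X$ of the component containing it has degree $\le0$ on all curves of that component \cite{Art66}. So $F$ is an $\OO_X$-module by Lemma \ref{lemma:cycle}.

If $\chi(F)\le0$, then \eqref{eq:RR} gives $\rho(F)\le-\min_C(\gamma.C)/(H.C)<0$, where $C$ runs over the exceptional curves. If $\chi(F)>0$, a nonzero section of $F$ generates a subsheaf $\OO_W$, with $W$ a one-dimensional subscheme of $X$. Rationality gives $h^1(\OO_X)=0$, so $h^1(\OO_W)=0$ and $\chi(\OO_W)\ge1$. Therefore
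\[ \rho(F)\ge\rho(\OO_W)\ge\frac{1-\gamma.X}{H.X}>0. \]
Both bounds are uniform in $F$. \qed

\subsection{On the generality condition}

In \eqref{eq:general} it is not enough to test fundamental cycles.

\begin{example} \label{ex:D4}
Let $\Exc(f)$ be a $D_4$ configuration, and let $\beta$ have degree $1/4$ on each of its four curves. On the fundamental cycles of connected subconfigurations, $\beta$ has degree $1/4$, $1/2$, $3/4$ or $5/4$. However, the sum $\Gamma$ of the four curves is a root with $\beta.\Gamma=1$.

By \eqref{eq:RR} we have $d(\OO_\Gamma)=0$. Every nonzero quotient sheaf of $\OO_\Gamma$ has $\chi\ge1$, hence $d\ge0$. So every subsheaf has $d\le0$.

We claim that $\OO_\Gamma$ is $\sigma_{\beta,\omega}$-semistable whenever $\omega.\Gamma\le V=\omega^2$. A subobject $A\subset\OO_\Gamma$ in $\A$ is a sheaf in $\Ttors$, and it is an extension of a subsheaf $I\subset\OO_\Gamma$ by some $G\in\Ftors$. Since $-\omega.c(G)\le\omega.c(I)\le V$, the HN factors $G_j$ of $G$ have slopes $\abs{\mu_j}\le V$. By \eqref{eq:bog} and the Hodge index theorem, $2d(G_j)\le r_j\mu_j^2/V\le Vr_j$. Hence
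\[ \Re Z(A)=\Re Z(G)-d(I)\ge0=\Re Z(\OO_\Gamma), \]
which proves the claim.

If $\sigma_{\beta,\omega}$ converged as $\omega\to f^\ast\eta$, then $\OO_\Gamma$ would be semistable in the limit. This is impossible, because $Z_{\beta,f^\ast\eta}(\OO_\Gamma)=0$.
\end{example}

\end{document}
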